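\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Families of Lagrangian Lefschetz fibrations]
{Circle families of Lagrangian Lefschetz fibrations on all smoothings of cusp and simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Milnor fibration of every smoothing of a cusp or simple elliptic singularity, in any embedding dimension, carries an $S^1$-family of Lagrangian genus-one Lefschetz fibrations over the disk. Kasuya, Kodama, Mitsumatsu and Mori obtained this for the standard smoothings in $\C^3$ and asked about complete intersections. Our theorem holds over every loop in the complement of the discriminant. We show that it fails with two parameters, for every cusp singularity in $\C^3$. As an application, the link of the total space of each smoothing has a leafwise symplectic foliation of Lawson type.
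\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

This article is devoted to the theorem below, whose exact form is Theorem~\ref{main}.

\medskip\noindent
{\bf Main Theorem}\quad
{\em Let $(X,0)$ be a cusp or simple elliptic singularity of arbitrary embedding dimension. The Milnor fibration of every smoothing of $(X,0)$ carries an $S^1$-family of genus-one Lefschetz fibrations over the $2$-disk, with fibers Lagrangian for the standard exact symplectic form. The same holds for the bundle of Milnor fibers over every loop near the origin in the complement of the discriminant of any deformation of $(X,0)$.}
\medskip

Kasuya, Kodama, Mitsumatsu and Mori \cite{KKMM} proved this for the Milnor fibration of $x^p+y^q+z^r+axyz$, by an explicit construction. They posed the extension to complete intersections as an open problem. The Main Theorem solves it. It also covers the singularities which are not complete intersections, all their smoothing components, and all elements of the monodromy group. No other normal surface singularity can be added: the link must fiber over the circle, and by Neumann \cite{Ne} this characterizes the two classes.

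Several related results are known. Hacking and Keating \cite{HK1} gave the Lagrangian fibration on a single Milnor fiber of a hypersurface cusp. In \cite{HK2} they predict a description of the Milnor fibers of all cusps, and of their monodromies, by almost toric fibrations. Engel and Friedman \cite{EF} attach an almost toric manifold to a semistable model of a smoothing of a cusp, which exists after base change. They show that it is diffeomorphic to the compactified fiber and use it to describe the monodromy. Their symplectic form represents the monodromy invariant, so it is not the exact form of the Milnor fiber. Collins, Jacob and Lin \cite{CJL} constructed special Lagrangian fibrations on the complement of a smooth anticanonical curve in a del Pezzo surface, which is diffeomorphic to an open simple elliptic Milnor fiber. See also \cite{CG} for degenerations of K3 surfaces, and \cite{PS} for the homological monodromy of smoothing components of cusps.

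One would like to have a single family over the whole complement of the discriminant. This is impossible, and one parameter is the optimal range.

\medskip\noindent
{\bf Theorem} (Failure with Two Parameters, Theorem~\ref{sharp})\quad
{\em For every cusp singularity in $\C^3$ there is a family of Milnor fibers over the $2$-torus, arbitrarily close to the singular fiber, which carries no family of Lagrangian genus-one Lefschetz fibrations over the disk.}
\medskip

The obstruction uses the exactness of the symplectic form. We do not know whether families with more parameters exist when the Lagrangian condition is dropped.

The motivation of \cite{KKMM} came from the leafwise symplectic foliations of $S^5$ found by Mitsumatsu \cite{Mi1,Mi2}. That application extends as well.

\medskip\noindent
{\bf Theorem} (Foliations on Links, Theorem~\ref{fol})\quad
{\em The $5$-dimensional link of the total space of any smoothing of a cusp or simple elliptic singularity has a Lawson type foliation which is a foliated Lefschetz fibration over the Reeb foliation, and which is leafwise symplectic.}
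\medskip

Our proof uses no equations of the singularity. A K\"ahler form and a holomorphic volume form determine a tame almost complex structure whose holomorphic curves are the special Lagrangian surfaces. We find such tori near the boundary of the Milnor fiber and spread them inward by deformation theory and Gromov compactness. This is the strategy used in \cite{CJL} for Ricci-flat metrics. The use of pseudoholomorphic curves for other metrics was suggested by Gross \cite{Gr}, and we work with the positive triples of Donaldson \cite{Do}. Along a generic loop the singular fibers are nodal, but the projection to the space of fibers need not be smooth there. We therefore change the triple so that it has a circle symmetry near each singular fiber. The projection then becomes a moment map, as in the examples of \cite{Gr}. The change is not small, but an Euler characteristic count shows that it creates no new singular fiber. Unlike the map of \cite{KKMM}, the resulting map is not explicit, and its critical values may move with the parameter.

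In \S1 we fix the definitions and a common model of the singularities. The Main Theorem is stated precisely and proved in \S2. Two-parameter families are treated in \S3, and foliations in \S4.

\section{Singularities and families of Lefschetz fibrations}

\subsection{Milnor fibers}
Put $d^c\psi=-\frac14 d\psi\circ i$. Let $\rho$ be the squared norm on $\C^n$, so that $\lambda_0=d^c\rho$ is the standard Liouville form, and let $B_r$ be the closed ball of radius $r$.

Let $(X,0)\subset\C^n$ be a normal surface singularity with link $L$. Let $\mathcal X\subset\C^n\times S$ be a flat deformation over a reduced analytic germ $(S,0)$, with fibers $X_s$. For small $r$, and for $s$ close enough to $0$ in terms of $r$, put $M_s=X_s\cap B_r$. The complement $S^\circ$ of the discriminant is the set of $s$ for which $M_s$ is smooth. For such $s$, the Milnor fiber $(M_s,\lambda_0)$ is a Liouville domain with boundary $L$. Its handles have index at most $2$, so it is connected and $H_1(M_s,\partial M_s)=0$.

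A map into $S$ is called smooth if it is smooth in an embedding of $S$. A smoothing is the case $S=\C$, $S^\circ=S\setminus\{0\}$, and its Milnor fibration is the bundle over a small circle $|s|=\delta$.

\begin{definition}\label{family}
Let $(Y_t,\omega_t)_{t\in P}$ be a smooth bundle of compact symplectic $4$-manifolds. A \emph{$P$-family of Lagrangian Lefschetz fibrations} is a smooth family of maps $\Pi_t\colon Y_t\to D^2$ such that:
\begin{enumerate}
\item $\Pi_t^{-1}(\partial D^2)=\partial Y_t$, and this set has no critical point;
\item the regular fibers are Lagrangian tori;
\item near each critical point, $\Pi_t(u,v)=uv$ in positively oriented complex charts which depend smoothly on $t$.
\end{enumerate}
As in \cite{KKMM}, a fiber may contain several critical points.
\end{definition}

\subsection{A common model of the singularities}
The singularity is \emph{simple elliptic} if the exceptional set of its minimal resolution is a smooth elliptic curve. It is a \emph{cusp} if this set is a cycle of rational curves or a rational curve with one node. Both kinds are Gorenstein.

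\begin{lemma}\label{model}
A punctured neighborhood of a cusp or simple elliptic singularity carries a nowhere vanishing holomorphic $2$-form $\Omega_0$, a strictly plurisubharmonic function $\varphi>0$, and a torus bundle structure over an annulus, with the following properties.
\begin{enumerate}
\item On each torus, $\varphi$ is constant, $dd^c\varphi$ and $\im\Omega_0$ vanish, and $\Omega_0$ has integral $1$.
\item With $\varphi(0)=0$, the sets $\{\varphi\le c\}$ form a basis of compact neighborhoods of $0$. At points sufficiently near $0$, no convex combination of $d\varphi$ and $d\rho$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=x+iy\in\C^2/\Z^2$. By \cite{Hi,La}, a punctured cusp is the quotient of $\{y\in\mathcal C\}$ by a matrix $A\in SL(2;\Z)$ of trace greater than $2$, where $\mathcal C$ is an open cone bounded by eigenrays of $A$. Put
\[
\varphi=\sum_{\xi}\bigl|e^{2\pi i\langle\xi,z\rangle}\bigr|^2=\sum_\xi e^{-4\pi\langle\xi,y\rangle},
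\]
where $\xi$ runs over the lattice points in the interior of the dual cone. The characters in this sum extend holomorphically to the toric charts of the resolution and vanish on the exceptional set.

A simple elliptic singularity is the contraction of the zero section of a line bundle of degree $-d<0$ over $\C/(\Z+\tau\Z)$ \cite{Sa}. The complement of the zero section is the quotient of $\C^2/\Z^2$ by $(z_1,z_2)\mapsto(z_1+\tau,\,z_2+d\cdot z_1)$. With $b=\im\tau>0$, take the squared Hermitian norm
\[
\varphi=\exp\bigl(-4\pi y_2+2\pi d\,y_1(y_1-b)/b\bigr).
\]

In both cases $\varphi$ is an invariant strictly convex function of $y$. The form $\Omega_0=dz_1\wedge dz_2$ and the tori $\{y=\text{const}\}$ satisfy (1). On the resolution, $\varphi$ and $\rho$ are real analytic and vanish exactly on the exceptional set. If the last assertion of (2) failed, the curve selection lemma would give an analytic arc leaving the exceptional set along which some convex combination of $d\varphi$ and $d\rho$ vanishes at each point. But both functions have positive derivative on an initial open segment of such an arc.
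\end{proof}

\section{Construction of the family}

\begin{theorem}\label{main}
Let $\mathcal X\to S$ be a deformation of a cusp or simple elliptic singularity. For every sufficiently small $r$ there is a neighborhood $S_r$ of $0$ in $S$ with the following property. For every smooth loop $s\colon S^1\to S_r\cap S^\circ$ there is a smooth family of domains $Y_\theta\subset\Int M_{s(\theta)}$ such that:
\begin{enumerate}
\item $M_{s(\theta)}\setminus\Int Y_\theta$ is a collar swept out by the Liouville flow of $\lambda_0$, and this flow is transverse to $\partial Y_\theta$;
\item $(Y_\theta,d\lambda_0)$ carries an $S^1$-family of Lagrangian Lefschetz fibrations, each with $\chi(M_{s(\theta)})$ critical points.
\end{enumerate}
\end{theorem}

We deduce this in \S\ref{last} from a statement about closed $2$-forms, Theorem~\ref{triples}. We use positivity of intersections, the adjunction formula, Gromov compactness and the Fredholm theory of pseudoholomorphic curves; see \cite{MS}.

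\subsection{Positive triples}
A triple $h=(\omega,\eta,\kappa)$ of closed $2$-forms on an oriented $4$-manifold is \emph{positive} if every nonzero real linear combination has positive square at every point. There is then a unique almost complex structure $J$, tamed by $\kappa$, such that $\omega$ and $\eta$ span at each point the real parts of the $(2,0)$-forms. Conversely, if $\omega$ and $\eta$ span a positive plane and $\kappa$ tames one of the two structures $\pm J$ which they define, then the triple is positive. We have $c_1(J)=0$, and a tangent $2$-plane is $J$-complex exactly when $\omega$ and $\eta$ vanish on it.

The basic example is $(\omega,\im\Omega,\re\Omega)$, where $\omega$ is K\"ahler and $\Omega$ is a holomorphic volume form. In general $J$ is not integrable.

\begin{definition}
Let $W$ be a compact connected oriented $4$-manifold with nonempty connected boundary and $H_1(W,\partial W)=0$. Suppose that a closed collar of $\partial W$ is given as a torus bundle over a collar of $\partial D^2$. A positive triple on $W$ is \emph{admissible} if these tori are $J$-holomorphic. In an admissible family, the triples, the collars and their projections vary smoothly.
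\end{definition}

\begin{theorem}\label{triples}
Let $(W_\theta,\omega_\theta,\eta_\theta,\kappa_\theta)$ be an admissible family on a bundle over $S^1$. Then $(W_\theta,\omega_\theta)$ carries an $S^1$-family of Lagrangian Lefschetz fibrations which agrees with the given projections near the boundary.
\end{theorem}

We begin with the version of McLean's theorem \cite{Mc} that we need.

\begin{lemma}\label{mclean}
Let $\Sigma$ be an immersed $J$-sphere or an embedded $J$-torus in $\Int W$. Consider small deformations of a positive triple for which the periods of $\omega$ and $\eta$ on $\Sigma$ remain zero. A sphere has a locally unique holomorphic deformation. The holomorphic deformations of a torus are the fibers of a product neighborhood. In both cases they depend smoothly on the triple.
\end{lemma}

\begin{proof}
We must make the pullbacks of $\omega$ and $\eta$ to a normal graph vanish. These pullbacks have integral zero. Identify a normal field $w$ with the $1$-form $\alpha=\iota_w\omega|_\Sigma$. Write $\eta=a\omega+b\,\omega(J\cdot,\cdot)$, where $b$ is nowhere zero, and let $j=J|_{T\Sigma}$. The linearized operator is
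\[
\alpha\longmapsto\bigl(d\alpha,\ d(a\alpha+b\,\alpha\circ j)\bigr).
\]
The scalar operator $f\mapsto d(a\,df+b\,df\circ j)$ is elliptic of index zero and has no term of order zero. By the maximum principle its kernel consists of the constants. Its image therefore consists of all $2$-forms of integral zero. Thus the linearization is onto the pairs of forms of integral zero, and its kernel maps isomorphically to $H^1(\Sigma;\R)$. The implicit function theorem applies.

The equation of the kernel is a real linear Cauchy--Riemann equation on $T^*\Sigma$. On a torus this bundle has degree zero, so a nonzero solution has no zeros by the similarity principle. This gives the product neighborhood.
\end{proof}

\subsection{The fibers of an admissible triple}
Let $\gamma\in H_2(W;\Q)$ be the class of the tori in the collar. It is represented in the boundary, so it has intersection number zero with every class. A \emph{fiber} is a cycle $\sum m_iC_i$ of class $\gamma$ with connected support, where the $C_i$ are irreducible closed $J$-curves and the $m_i$ are positive integers. We often identify a fiber with its support. It is \emph{singular} if the support is not an embedded torus. It is \emph{nodal} if the support is a sphere with one transverse double point or a transverse cycle of embedded spheres.

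\begin{proposition}\label{structure}
The following hold for every admissible triple.
\begin{enumerate}
\item $W$ is the disjoint union of the fibers, and every irreducible closed $J$-curve lies in a fiber.
\item There are finitely many singular fibers, and their components are rational. The other fibers have multiplicity one and form a locally trivial torus bundle.
\item $\chi(W)=\sum\chi(F)$, summed over the singular fibers. Every term is positive, and a nodal fiber contributes its number of nodes.
\item Having no reducible fiber is an open condition. It holds if $\eta$ has nonzero period on every integral class of square $-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By positivity of intersections, an irreducible curve which meets a fiber is one of its components. In particular, all curves other than the tori of the collar avoid the collar, so Gromov compactness applies.

For a fiber $F=\sum m_iC_i$ we have $C_i\cdot F=0$. By Zariski's lemma the matrix $(C_i\cdot C_j)$ is negative semidefinite, with kernel spanned by $(m_i)$. Two fibers which meet are therefore proportional. They have the same $\kappa$-area, so they are equal.

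If $F$ is irreducible, adjunction shows that it is an embedded torus, or a sphere with one node or one ordinary cusp. If $F$ is reducible, its components have negative square, so they are embedded $(-2)$-spheres, and their intersection matrix is that of an affine Dynkin diagram. By the theorem of Micallef and White \cite{MW}, a germ of a $J$-curve is a complex curve in a suitable $C^1$ chart. So the support of a singular fiber is one of Kodaira's configurations, and $\chi(F)>0$. A regular neighborhood $N$ of $F$ is determined topologically by the configuration, the local singularities and the self-intersection numbers. It is thus homeomorphic to that of the corresponding fiber of an elliptic surface. Hence $N\setminus F$ has the homotopy type of a torus bundle over a circle, and is aspherical.

Suppose there were infinitely many singular fibers. A sequence of distinct ones would converge to a fiber $F$ with rational components. Eventually they would lie in $N\setminus F$. Their components would then be null-homotopic spheres of positive area, which is absurd.

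The complement $U$ of the singular fibers is therefore connected. The union $U'\subset U$ of the embedded tori of class $\gamma$ is nonempty, and it is open by Lemma~\ref{mclean}. A point of $U$ in the closure of $U'$ lies on a limit fiber, which must be $mT$ for an embedded torus $T$. A neighborhood of $T$ is filled by tori homologous to $T$. One of them meets a torus of class $\gamma$ and hence equals it. Thus $m=1$ and $U'=U$. This proves (1) and (2).

Let $Z=W\setminus U$. By duality $H_k(W,U)\cong H^{4-k}(Z)$, so $U$ has finitely generated homology. The base of the torus bundle $U$ has finitely generated $H_1$, and so it is a surface of finite type. Hence $\chi(U)=0$ and $\chi(W)=\chi(Z)$, which is (3).

A component of a reducible fiber has square $-2$ and $\eta$-period zero. A limit of reducible fibers, for a convergent sequence of triples, contains a subcycle of square $-2$, and so it is reducible. This proves (4).
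\end{proof}

\subsection{Generic loops}
All changes of a triple below vanish on the collar.

\begin{lemma}\label{transv}
Let an admissible family over $S^1$ and an open set $\Lambda\subset S^1$ be given. There are arbitrarily small exact perturbations of $\omega_\theta$ and $\eta_\theta$, with primitives vanishing on the collar and for $\theta\notin\Lambda$, after which the following holds for all $\theta\in\Lambda$. Every simple $J_\theta$-sphere is immersed, and distinct embedded $J_\theta$-spheres meet transversely.
\end{lemma}

\begin{proof}
Let $O$ be the complement of the collars over $\Lambda$. Using Floer's $C^\varepsilon$ norm, choose a separable Banach space of smooth pairs of fiberwise $1$-forms vanishing outside $O$, which contains a $C^\infty$-dense set of the pairs with compact support in $O$. Let $\mathcal P$ be a small ball in it. The differential of an element of $\mathcal P$ is added to $(\omega,\eta)$.

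Consider the equations
\begin{equation}\label{cuspeq}
\bar\partial_Ju=0,\qquad \partial_xu(0)=0
\end{equation}
for a simple map $u\colon S^2\to W_\theta$ of high Sobolev class, a parameter $\theta\in\Lambda$, and an element of $\mathcal P$. The linearization in $(u,\theta)$ is Fredholm of index $4-4+1=1$. So the image $R$ of the full linearization is closed and has finite codimension. We claim that the codimension is at most $2$.

Choose a small disk $\Delta\subset S^2\setminus\{0\}$ on which $u$ is an embedding and $u^{-1}(u(\Delta))=\Delta$. Let $\mathcal S$ be the space of smooth $(0,1)$-forms with values in $u^*TW$ and compact support in $\Delta$. A functional annihilating $R+\mathcal S$ is a pair $(\zeta,w)$ of a distribution and a covector, such that $\zeta$ vanishes on $\Delta$ and
\[
\langle\zeta,D_u\xi\rangle+\langle w,\partial_x\xi(0)\rangle=0\quad\text{for all }\xi .
\]
By unique continuation $\zeta$ is supported at $0$. As $D_u^*\zeta$ has order at most one, ellipticity shows that $\zeta$ has order zero. The coefficient of $\partial_y\xi(0)$ then gives $\zeta=0$, and so $w=0$. Thus $R+\mathcal S$ is the whole target.

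Pointwise, $(\omega,\eta)\mapsto J$ is a submersion. So each element of $\mathcal S$ is induced by a pair of compactly supported sections of $\Lambda^2T^*W$ along $u(\Delta)$, which we may choose to depend linearly on it. Suppose such a section has integral zero over $\Delta$. Then it is the value along the curve of $d\alpha$, for a $1$-form $\alpha$ supported near $u(\Delta)$. Indeed, the tangential component is obtained from the Poincar\'e lemma with compact support, and the other components by prescribing normal derivatives of $\alpha$. Hence $R$ contains a subspace of codimension at most $2$ of $\mathcal S$, and the claim follows.

Near a solution, compose \eqref{cuspeq} with a projection onto $R$. The zero set is a Banach manifold containing the nearby solutions, and its projection to $\mathcal P$ is Fredholm of index at most $3$. Countably many such manifolds contain all solutions. By the Sard--Smale theorem, for a generic element of $\mathcal P$ the solutions lie locally in a manifold of dimension at most $3$. But the $4$-dimensional group $\operatorname{Aut}(S^2,0)$ acts freely on the solutions. So there are none.

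Two tangent embedded spheres can be parametrized so that
\[
u_1(0)=u_2(0),\qquad \partial_xu_1(0)=\partial_xu_2(0).
\]
The index is now $8-8+1=1$. The same argument, with one disk on each sphere chosen away from the other sphere, bounds the codimension by $4$. Generically the solutions lie locally in a manifold of dimension at most $5$. The pairs in $\operatorname{Aut}(S^2,0)^2$ with equal derivatives at $0$ form a $6$-dimensional group which acts freely on them. Again there are none.
\end{proof}

\begin{lemma}\label{generic}
After a small exact perturbation of $\omega_\theta$ and a small closed perturbation of $\eta_\theta$, an admissible family over $S^1$ has the following properties. All singular fibers are nodal. Reducible fibers occur for finitely many $\theta$. For all but countably many $\theta$, the form $\eta_\theta$ has nonzero period on every integral class of square $-2$.
\end{lemma}

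\begin{proof}
Choose finitely many smooth families of closed $2$-forms, supported off the collar, whose classes span $H^2(W_\theta,\partial W_\theta;\R)$ for each $\theta$. Add a small linear combination of them to $\eta_\theta$. If some homology classes have a nondegenerate intersection matrix, their periods depend submersively on the coefficients. Trivialize the homology over the universal cover of $S^1$ and apply Sard's theorem. For a generic combination, the period of each class of square $-2$ has only simple zeros in $\theta$, and the periods of two integral classes with negative definite intersection matrix never vanish together.

By Zariski's lemma, every fiber now has at most two components. Lemma~\ref{transv} with $\Lambda=S^1$ makes all singular fibers nodal and does not change the periods. By Gromov compactness, only finitely many classes occur as components of fibers for $0\le\theta\le2\pi$. So reducible fibers occur for finitely many $\theta$.
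\end{proof}

\subsection{Circle symmetry near the nodal fibers}

\begin{definition}\label{standard}
An admissible family is \emph{standard} if its singular fibers are nodal and a neighborhood of their union has a smooth family of circle actions, defined up to inversion, such that:
\begin{enumerate}
\item the action preserves $\omega$ and $\eta$;
\item around each fixed point there is a chart, smooth in $\theta$, in which $\omega$ and $\eta$ have constant coefficients and the action is linear with weights $(1,-1)$ for $J$;
\item the action preserves each singular fiber, and its fixed points are the nodes.
\end{enumerate}
\end{definition}

\begin{lemma}\label{moment}
Let $C$ be a nodal fiber for $\theta_0$. Suppose that near $C$, for $\theta$ near $\theta_0$, there is a smooth family of actions satisfying {\rm(1)} and {\rm(2)}, and that {\rm(3)} holds for $C$ at $\theta_0$. Then near $C$ the fibers are the level sets of a smooth family of proper maps $\mu_\theta$ to a disk. The critical points of $\mu_\theta$ are the fixed points, and they satisfy Definition~\ref{family}\,{\rm(3)}. The singular level sets are nodal and satisfy {\rm(3)} for all $\theta$ near $\theta_0$.
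\end{lemma}

\begin{proof}
Let $V$ generate the action. The forms $\iota_V\omega$ and $\iota_V\eta$ are closed. The first homology of a neighborhood of $C$ is generated by a loop running once around the cycle. Because the weights are $(1,-1)$, the orbits of this loop sweep out the class $\pm\sum[C_i]$. This is a rational multiple of $\gamma$, on which $\omega_\theta$ and $\eta_\theta$ have period zero. Hence $(\iota_V\omega,\iota_V\eta)=d\mu_\theta$ for a smooth family of invariant maps $\mu_\theta$ to $\R^2$, with $\mu_{\theta_0}=0$ on $C$.

Where $V\ne0$, the map $\mu_\theta$ is a submersion whose kernel is spanned by $V$ and $JV$. Near a fixed point take linear $J$-complex coordinates $(u,v)$ of weights $(1,-1)$. Then $\omega$ and $\eta$ are independent constant combinations of the real and imaginary parts of $du\wedge dv$. Since $\iota_V(du\wedge dv)=i\,d(uv)$, the map $\mu_\theta$ is $uv$ followed by a real affine isomorphism.

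So the zero set of $\mu_{\theta_0}$ near $C$ is exactly $C$. After shrinking, $\mu_\theta$ is proper over a disk for $\theta$ near $\theta_0$. Its level sets are obtained from $C$ by smoothing some of the nodes. They are closed connected $J_\theta$-curves which fill an open set, so they are the fibers by Proposition~\ref{structure}.
\end{proof}

We next construct a circle action near an arbitrary nodal fiber $C$. Let $\tilde C$ be its normalization and $\nu$ the normal bundle, which $\omega$ identifies with $T^*\tilde C$. Each component of $\tilde C$ is a Riemann sphere with two marked points. Its holomorphic rotations about these points lift to $\nu$ as cotangent lifts. We orient the rotations so that the two weights at each node are opposite. This fixes them up to simultaneous inversion.

Let $p$ be a node, with preimages $p_\pm$ and tangent lines $T_\pm$. The component through $p_\pm$, minus its other marked point, has a unique holomorphic parametrization by $T_\pm$ which sends $0$ to $p_\pm$ and is tangent to the identity. Also $\omega$ identifies $T_\pm^*$ with $T_\mp$. So near each of $p_+$ and $p_-$, the total space of $\nu$ is canonically $T_+\oplus T_-=T_pW$. In both identifications the circle acts with weights $(1,-1)$.

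A \emph{plumbing map} is a germ along the zero section of a map $e\colon\nu\to W$ which extends $\tilde C\to C$, induces the identity on the normal bundle, and has the same germ $T_pW\to W$ at $p_+$ and $p_-$ for each node $p$. It identifies the plumbing of $\nu$ with a neighborhood of $C$. It thus defines a circle action near $C$, and a linearizing chart at each node. The action preserves the complex structure of $C$, the pairing $\omega\colon\nu\otimes T\tilde C\to\R$, and the values of $\omega$ and $\eta$ at the nodes.

\begin{lemma}\label{plumb}
A smooth locally trivial family of nodal fibers over a circle or a compact interval has a smooth family of plumbing maps. If the triples are standard near the ends of the interval, the plumbing maps can be chosen to induce the given actions and charts there.
\end{lemma}

\begin{proof}
The two branches at $p$ are transverse $\omega$-Lagrangian surfaces. So there is a Darboux chart $T_pW\to W$, tangent to the identity, which takes $T_\pm$ to the branches. The cotangent lift of a diffeomorphism of $T_+$ tangent to the identity fixes $T_-$ pointwise, and vice versa. Composing with two such lifts, we make the chart restrict to the canonical parametrizations. Being symplectic, it induces the identity on $\nu$ along both branches.

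Away from the nodes take a normal exponential map. Join it to the charts by geodesic interpolation with a cutoff function on $\tilde C$. Along the zero section, the derivative of the interpolated map is a convex combination of the two derivatives, so we get a plumbing map. This works smoothly in $\theta$, locally. For the same reason, the geodesic interpolation of two plumbing maps is a plumbing map, and so the local choices patch together.

Suppose the triple is standard. The given chart, normalized to be tangent to the identity, is a Darboux chart. Its restriction to each axis is holomorphic and equivariant, hence is the canonical parametrization. The action is holomorphic on $\tilde C$ and preserves $\omega$, so it induces the cotangent lift on $\nu$. With an invariant metric and an invariant cutoff function, the construction is equivariant. This proves the last assertion.
\end{proof}

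The following proposition is the main step. Its final cutoff argument is the one behind Gromov's local flexibility lemma; see \cite{BH}.

\begin{proposition}\label{symm}
\begin{enumerate}
\item Let $h_\theta$ be an admissible family over a circle or a compact interval, standard near the ends. Suppose that its singular fibers are nodal and form a smooth locally trivial family. Then there are triples $\xi_\theta$ of $1$-forms, vanishing on the collar and near the ends, such that $h_\theta+t\,d\xi_\theta$ is admissible for $0\le t\le1$ and standard for $t=1$.
\item Let $h_\theta$ be any admissible family whose singular fibers at $\theta_0$ are nodal. Then there are $\xi_\theta$, defined for $\theta$ near $\theta_0$ and vanishing on the collar, with the same two conclusions.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1), omitting $\theta$. Let $C$ be the union of the singular fibers, and put $\sigma=(\omega,\eta)$. Let $g_a$, $a\in\R/2\pi\Z$, be the action from Lemma~\ref{plumb}, with generator $V$.

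\emph{Averaging.} Put
\[
\beta_1=\frac1{2\pi}\int_{-\pi}^{\pi}\int_0^{a'}g_a^*\iota_V\sigma\,da\,da' .
\]
Then $\bar\sigma=\sigma+d\beta_1$ is the average of $\sigma$. The pair $\beta_1$ is unchanged when the action is inverted. It vanishes if $\sigma$ is invariant, and it pulls back to zero on $C$.

We claim that $\sigma+t\,d\beta_1$ spans a positive plane along $C$ for $0\le t\le1$. At the nodes $d\beta_1=0$. At a smooth point of $C$, the square of a $2$-form vanishing on $TC$ depends only on the pairing $\nu\otimes TC\to\R$ which it induces. The pairing of $\omega$ is invariant. That of $\eta$ is $a\omega+b\,\omega(\cdot,j\cdot)$, with $b$ of constant sign. The action preserves $j$, so averaging and convex combination replace $b$ by another function of the same sign. This proves the claim.

\emph{Constant coefficients.} In the chart at a node $p$, apply the radial homotopy operator to $\bar\sigma(p)-\bar\sigma$. The resulting primitive is invariant, vanishes to second order at $p$, and pulls back to zero on both axes. Multiply it by an invariant radial cutoff function at a small scale, and let $\beta_2$ be the sum over the nodes. Then $d\beta_2$ is as $C^0$-small as we wish.

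Put $\beta=\beta_1+\beta_2$. The pairs $\sigma+t\,d\beta$ span positive planes along $C$. They define almost complex structures $J_t$ there, with $J_0=J$, which preserve $TC$. Near $C$ the pair $\sigma+d\beta$ satisfies (1)--(3) of Definition~\ref{standard}.

\emph{Making the primitive vanish along $C$.} Each component of $\beta$ pulls back to zero on $C$, and its differential vanishes at the nodes. We claim that it agrees at all points of $C$ with $df$, for a function $f$ vanishing on $C$. Write the component as $P\cdot du+Q\cdot dv$, with $u,v\in\R^2$. Where $C=\{v=0\}$, take $f=Q(u,0)\cdot v$. At a node take
\[
f=Q(u,0)\cdot v+P(0,v)\cdot u-\sum_{k,l}\frac{\partial P_k}{\partial v_l}(0)\,u_kv_l .
\]
This works because $P(u,0)=0$, $Q(0,v)=0$, and $\partial P_k/\partial v_l=\partial Q_l/\partial u_k$ at the origin. These functions vanish on $C$, so a partition of unity patches them. After subtracting the differentials, $\beta$ vanishes at all points of $C$.

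\emph{Taming.} Let $(\mu_1,\mu_2)$ be the moment map of $\sigma+d\beta$ which vanishes on $C$. At a smooth point of $C$, the form $d\mu_1\wedge d\mu_2$ has kernel $TC$. Its sign on the normal planes is constant, being determined by the sign of $b$. Let $\tau=\pm d\mu_1\wedge d\mu_2$ be positive on them. Along $C$ we have $\tau(w,J_tw)\ge0$. At smooth points the inequality is strict for $w\notin TC$, while $\kappa(w,J_tw)>0$ for $0\ne w\in TC$.

The form $\kappa$ tames $J_t$ for small $t$, and near the nodes it does so for all $t$. By compactness, for large $K$ the form $\kappa+tK\tau$ tames $J_t$ along $C$ for all $t\in[0,1]$. Put $\xi'=(\beta,\pm K\mu_1d\mu_2)$. Then $\xi'$ vanishes at the points of $C$, and $h+t\,d\xi'$ is positive on a fixed neighborhood of $C$. Near the ends of the interval $\beta=0$. There any $K\ge0$ works, and we let $K$ decrease to zero.

\emph{Cutting off.} Let $\varrho$ be the distance to $C$. For every $\varepsilon>0$ there is a smooth function $\chi$ with values in $[0,1]$, equal to $1$ near $C$, supported in $\{\varrho<\varepsilon\}$, and with $\varrho\,|d\chi|\le\varepsilon$. One obtains it by smoothing a slowly varying function of $\log\varrho$. Put $\xi=\chi\xi'$. Then
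\[
h+t\,d\xi=(h+t\chi\,d\xi')+t\,d\chi\wedge\xi' .
\]
The first term is uniformly positive, and the second is $O(\varepsilon)$. So these triples are admissible for small $\varepsilon$.

The old singular fibers are still fibers of $h+d\xi$, and their Euler characteristics add up to $\chi(W)$. By Proposition~\ref{structure}\,(3), there is no other singular fiber. Thus $h+d\xi$ is standard.

For (2), carry out the construction at $\theta_0$ and trivialize the bundle nearby. Keep the action, the charts, the cutoff functions, the functions $f$ and the third component of $\xi'$ fixed. Define $\beta_1$ and $\beta_2$ from $\sigma_\theta$ by the same formulas. For $\theta$ near $\theta_0$, all $h_\theta+t\,d\xi_\theta$ are admissible by continuity. For $t=1$, Lemma~\ref{moment} applies. It gives nodal fibers near $C$ whose nodes are the $\chi(W)$ fixed points. By Proposition~\ref{structure}\,(3) there are no others.
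\end{proof}

\subsection{Proof of Theorem~\ref{triples}}
First apply Lemma~\ref{generic}. Let $\theta_0$ be one of the finitely many parameters with a reducible fiber, and take $\xi_\theta$ from Proposition~\ref{symm}\,(2). Choose $\theta_-<\theta_0<\theta_+$ close to $\theta_0$, so that $\eta_{\theta_\pm}$ has nonzero period on every class of square $-2$. By Proposition~\ref{structure}\,(4) there are small intervals $I_\pm$ around $\theta_\pm$ such that $h_\theta+t\,d\xi_\theta$ has no reducible fiber for $\theta\in I_\pm$ and $0\le t\le1$.

Replace $h_\theta$ by $h_\theta+t(\theta)\,d\xi_\theta$, where $t(\theta)\in[0,1]$ equals $1$ near $[\theta_-,\theta_+]$ and has support in $I_-\cup[\theta_-,\theta_+]\cup I_+$. Do this for each $\theta_0$, with disjoint intervals. Then apply Lemma~\ref{transv} on the complement of the intervals $[\theta_-,\theta_+]$, with a perturbation so small that no reducible fiber appears there. Now all singular fibers are nodal, and the family is standard on each $(\theta_-,\theta_+)$. Reducible fibers occur only over compact subsets of these open intervals.

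Cover the rest of $S^1$ by disjoint compact arcs without reducible fibers, whose ends lie in the standard part. If there was no $\theta_0$, take the whole circle. Over these arcs each $W_\theta$ has exactly $\chi(W_\theta)$ singular fibers. Each is an immersed sphere whose class is proportional to $\gamma$, so it persists under a change of $\theta$ by Lemma~\ref{mclean}. They therefore form a smooth locally trivial family. Proposition~\ref{symm}\,(1) now makes the family standard over all of $S^1$.

By Lemmas~\ref{mclean} and~\ref{moment}, the spaces of fibers form a smooth bundle of compact surfaces $B_\theta$ over $S^1$. They are oriented by $J$ and have one boundary circle. The projections $W_\theta\to B_\theta$ are Lefschetz fibrations, with charts smooth in $\theta$, and they are Lagrangian for the modified form $\omega'_\theta$. The fibers are connected and $H_1(W_\theta,\partial W_\theta)=0$, so $H_1(\partial B_\theta)\to H_1(B_\theta)$ is onto. Hence $B_\theta$ is a disk. As $\operatorname{Diff}(D^2,\partial D^2)$ is connected, the trivialization of this disk bundle given near the boundary extends over it.

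Finally, $\omega_\theta$ and $\omega'_\theta$ are joined by a piecewise linear path of symplectic forms. Along it they change by differentials of forms which vanish on the collar and are smooth in $\theta$. Moser's argument gives a smooth family of diffeomorphisms, equal to the identity on the collar, which pull $\omega'_\theta$ back to $\omega_\theta$. Composing with them proves the theorem. \qed

\subsection{Proof of Theorem~\ref{main}}\label{last}
Take $\varphi$ and $\Omega_0$ from Lemma~\ref{model}. Since $X$ is normal, $\Omega_0$ generates its dualizing sheaf. Since $X$ is Gorenstein and the deformation is flat, the relative dualizing sheaf is invertible and commutes with base change. So $\Omega_0$ extends to a holomorphic family of volume forms $\Omega_s$ on the smooth parts of $X_s$, in a fixed neighborhood of the origin. Choose $c$ so that $\{\varphi\le2c\}$ lies in this neighborhood and in the region of Lemma~\ref{model}\,(2). Let $r$ be so small that $\varphi<c/3$ on $X\cap B_r$.

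For large $K$, let $\psi$ be a regularized maximum of $\rho$ and $K(\varphi-c/2)$. It is strictly plurisubharmonic. It equals $\rho$ near $X\cap B_r$, and it equals $K(\varphi-c/2)$ near $\{\varphi=c\}$. Its differential is a convex combination of $d\rho$ and $K\,d\varphi$, so it has no critical point away from $0$.

Outside $B_{r/2}$, the surfaces $X_s$ converge smoothly to $X$ as $s\to0$. Transport $\varphi$ to them by the nearest point projection, and define $\psi_s$ by the same formula, with $\psi_s=\rho$ inside $B_r$. For $s$ near $0$, this function is strictly plurisubharmonic and has no critical point outside $\Int B_r$. Divide $\Omega_s$ by its period on the transported tori, which is close to $1$. Put
\[
h_s=(dd^c\psi_s,\ \im\Omega_s,\ \re\Omega_s).
\]
The first two forms have period zero on the tori.

For $s=0$, the tori near $\{\varphi=c\}$ are $J$-holomorphic. Apply Lemma~\ref{mclean} to each of them, and select the deformation whose normal field is $L^2$-orthogonal to the kernel of the linearization. By compactness this works on one neighborhood $S_r$ of $0$. It gives a $C^1$-small deformation of the torus bundle, smooth in $s$, whose tori are holomorphic for $h_s$. Let $W_s\subset X_s$ be the compact region bounded by the deformed hypersurface $\{\varphi=c\}$.

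The Liouville field of $d^c\psi_s$ is a gradient of $\psi_s$. After shrinking $S_r$ it is transverse to $\partial W_s$, and its flow identifies $W_s\setminus\Int M_s$ with a collar. Thus $W_s\cong M_s$, and $h_s$ is admissible for $s\in S_r\cap S^\circ$. Apply Theorem~\ref{triples} to $h_{s(\theta)}$.

For large $T$, the Liouville flow for time $-T$ maps every $W_{s(\theta)}$ onto a domain $Y_\theta\subset\Int M_{s(\theta)}$, where $d^c\psi_s=\lambda_0$. These domains satisfy (1). The flow multiplies the symplectic form by a constant, so it carries the fibrations to Lagrangian ones. The number of critical points is the Euler characteristic. \qed

\section{Monodromy and two-parameter families}

\begin{theorem}\label{sharp}
For every cusp singularity in $\C^3$ there is a deformation over a smooth base $S$, with smooth maps $T^2\to S^\circ$ arbitrarily close to $0$, such that the induced bundle of Milnor fibers carries no $T^2$-family of Lagrangian Lefschetz fibrations. This holds for every smooth family of Liouville domain structures on the bundle.
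\end{theorem}

\subsection{An obstruction}
Let $\Pi\colon Y\to D^2$ be a Lagrangian Lefschetz fibration of a Liouville domain $(Y,\lambda)$, with fiber class $\gamma$. The \emph{action} of a cycle in a fiber is the integral of $\lambda$ over it. By the Arnold--Liouville theorem, the actions of a basis of cycles are local coordinates on the set of regular values. The transition maps lie in $GL(2;\Z)$. So multiplication of the actions by $e^t$ defines a local flow.

\begin{lemma}\label{flow}
This flow extends continuously over the critical values, and it varies continuously in a family. It has exactly one fixed point $o$, and every other orbit runs from $o$ to $\partial D^2$.
\end{lemma}

\begin{proof}
At a critical point, $d\lambda$ vanishes on all complex lines of a Lefschetz chart, so it is the real part of a $(2,0)$-form. The point is therefore of focus-focus type. No vanishing cycle separates, since there is no Lagrangian $(-1)$-sphere.

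We use the known description of a neighborhood of a focus-focus fiber \cite{Zu,Sy}. The action $x$ of the vanishing cycle is smooth, has $dx\ne0$, and vanishes at the critical value. The branches of a complementary action $y$ differ by integer multiples of $x$. If a branch is chosen on each side of the arc $\{x=0\}$, then $(x,y)$ is a homeomorphism onto an open subset of $\R^2$. In this chart the flow is again multiplication by $e^t$.

If the fiber splits in a family, the new critical values have the same vanishing cycle, so they all lie on the arc $\{x=0\}$. Then $(x,y)$ is still a local homeomorphism on a fixed small disk, and it is injective on the boundary. So it remains a chart, and the flow varies continuously.

In action-angle coordinates we have $\lambda=\sum a_i\,d\vartheta_i+df$. It follows that the generator of the flow is the fiberwise average of the projection of the Liouville field. So it points outward along $\partial D^2$. Every fixed point is a source. There is no periodic orbit, because the flow multiplies the finite measure $|dx\,dy|$ by $e^{2t}$. By the Poincar\'e--Bendixson theorem, whose proof needs only topological flow boxes, every backward orbit converges to a source and every nonconstant forward orbit reaches the boundary. The basins of the sources are open and disjoint, and they cover $D^2$. So there is just one source.
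\end{proof}

\begin{proposition}\label{obstruction}
Suppose that a family of Liouville domains $Y_t$ over a manifold $P$ carries a $P$-family of Lagrangian Lefschetz fibrations. Then $P$ is the union of two open sets, on each component of which the local system $H_t=H_2(Y_t;\R)/\R\gamma$ has finite monodromy.
\end{proposition}

\begin{proof}
Let $q$ be a critical point with $\Pi(q)\neq o$. Its vanishing cycle $v$, transported along the orbit of $\Pi(q)$, has action zero. In a regular fiber not over $o$, the cycles of action zero form a group of rank at most one. So all critical points over this orbit have vanishing cycle $\pm v$. Join $\Pi(q)$ to $\partial D^2$ by a path of regular values in a thin neighborhood of the forward orbit. The thimble over this path defines a class $\pm\Delta_q\in H_2(Y,\partial Y;\R)$. It is independent of the path, because $v\cdot v=0$.

Let $P_0\subset P$ be the closed set where $o$ is a critical value. For $t\notin P_0$, define a quadratic form on $H_t$ by
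\[
Q_t(\alpha)=\sum_q(\alpha\cdot\Delta_q)^2 .
\]
After separating the critical values, the paths can be made disjoint. The thimbles are then the cocores of the $2$-handles by which $Y$ is obtained from $T^2\times D^2$. A class orthogonal to all of them is a multiple of $\gamma$, so $Q_t$ is positive definite. The orbits vary continuously, so $Q_t$ is locally constant on $P\setminus P_0$.

For $t\in P_0$, let $v$ be the vanishing cycle at $o$. There are two orbits leaving $o$ along which $v$ has action zero. Together with $o$ they form an arc $\ell_t$ with both ends on $\partial D^2$. All critical points over $\ell_t$ have vanishing cycle $\pm v$. Define $Q'_t$ by the same sum, except that each critical point over $\ell_t$ contributes two thimbles, one toward each end of $\ell_t$. This form is positive definite for the same reason.

We check that $Q'_t$ is locally constant on $P_0$. Let $N$ be a thin neighborhood of $\ell_t$ whose closure contains no other critical value, and let $t'\in P_0$ be near $t$. The vanishing cycle at the fixed point for $t'$ is again $v$, and $\ell_{t'}$ is the zero set in $N$ of the action of $v$. The critical points over $N$ have vanishing cycle $\pm v$, so they all lie over $\ell_{t'}$. Hence $Q'_t$ and $Q'_{t'}$ are defined by the same classes.

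A section of a local system over a closed subset of a manifold extends to an open neighborhood. So $H$ has a flat positive definite form on a neighborhood of $P_0$, and another on $P\setminus P_0$. A monodromy group preserving such a form and a lattice is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
The singularity is given by $f=x^p+y^q+z^r+xyz$, with $p\le q\le r$ and $\frac1p+\frac1q+\frac1r<1$; see \cite[\S1]{KKMM}. Among $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ there is a triple $(p_0,q_0,r_0)$ which is termwise at most $(p,q,r)$. Let $d=3,2,1$ accordingly. For small generic $\delta_i$ put
\[
f'=f+\delta_1x^{p_0}+\delta_2y^{q_0}+\delta_3z^{r_0}.
\]
By Bertini's theorem, $\{f'=0\}$ is singular only at the origin. The part $f_0$ of $f'$ of lowest weight, for the weights $(1/p_0,1/q_0,1/r_0)$, defines a simple elliptic singularity. Thus $\C[x,y,z]/(f_0)=\bigoplus_kH^0(E,\mathcal N^k)$ for an elliptic curve $E$ and a line bundle $\mathcal N$ of degree $d$.

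Embed $E$ as a plane cubic with origin at a flex, and let $a\in H_1(E;\Z)\subset\C$ be a primitive period. Choose points $P_1,\dots,P_{9-d}\in E$ whose images in the circle group $E/\R a$ satisfy no nontrivial integral relation. We may assume this for every $a$. For $t=(t_1,t_2)\in\R^2/\Z^2$, blow up the plane at
\[
P_1+t_1a,\quad P_2-t_1a,\quad P_3+t_2a,\quad P_4-t_2a,\quad P_5,\ \dots,\ P_{9-d}.
\]
A failure of general position would give an integral relation. So we get del Pezzo surfaces $Z_t$ of degree $d$, with $E$ as an anticanonical curve.

The sum of the points is constant, so the bundles $-K_{Z_t}|_E$ are all isomorphic. After a translation of $\mathcal N$ they are isomorphic to $\mathcal N$. The isomorphisms can be chosen smoothly over $T^2$. Indeed, the line bundle over $T^2$ in which they lie is a tensor product of bundles pulled back from the two circle factors. Lift $x,y,z$ to the anticanonical ring of $Z_t$, smoothly in $t$. This gives
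\[
Z_t\setminus E\cong\{f_0+G_t=0\}\subset\C^3,
\]
where $G_t$ consists of terms of lower weight.

Use the weighted $\C^*$-action to make all $G_t$ very small, and consider the family $\{f'+G_t=0\}$. Its members are smooth. Near the origin this holds because, after rescaling, they are small perturbations of $\{f_0+G_t=0\}$, and elsewhere because $\{f'=0\}$ is smooth. They form a $T^2$-family of Milnor fibers $M_t$ of the cusp, containing the Milnor fibers of the simple elliptic point. As for any adjacency of hypersurface singularities, $H_2(Z_t\setminus E)\to H_2(M_t)$ is injective. It commutes with the monodromy.

The tube map $\operatorname{tub}\colon H_1(E)\to H_2(Z_t\setminus E)$ is injective, since $H_3(Z_t)=0$. The image $R$ of $H_2(\partial M_t;\R)$ in $H_2(M_t;\R)$ has dimension at most one, since the link is a hyperbolic torus bundle. We can therefore choose $a$ with $\operatorname{tub}(a)\notin R$.

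Let $e_i$ be the exceptional curves. Represent $e_1-e_5$ by a class $\alpha\in H_2(Z_t\setminus E)$, by removing small disks from the two spheres and joining them by a tube over a path in $E$. Represent $e_3-e_5$ by $\alpha'$ in the same way. Along the loop $(m,m')\in\pi_1(T^2)$ the two paths change by $ma$ and $m'a$. So the monodromy fixes $\operatorname{tub}(a)$, and
\[
\alpha\mapsto\alpha\pm m\operatorname{tub}(a),\qquad
\alpha'\mapsto\alpha'\pm m'\operatorname{tub}(a).
\]

Suppose a family of Lagrangian Lefschetz fibrations existed. Its fiber class $\gamma$ lies in $R$, so every nonzero element of $\pi_1(T^2)$ acts on $H_2(M_t;\R)/\R\gamma$ with infinite order. By Proposition~\ref{obstruction}, $T^2$ is then the union of two open sets in which all loops are null-homotopic in $T^2$. Every class in $H^1(T^2)$ restricts to zero on both sets, so all cup products of such classes vanish. This is a contradiction. \qed

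\section{Lawson type foliations on links}

Let $f\colon(\mathcal X,0)\to(\C,0)$ be a smoothing of a cusp or simple elliptic singularity. The link $\mathcal L$ of $(\mathcal X,0)$ is a closed $5$-manifold. It has an open book with binding $L$, whose pages are the Milnor fibers. The \emph{Lawson type foliation} is obtained by pulling back the Reeb component along $L\times D^2\to S^1\times D^2$ and turbulizing the pages around it.

Following Presas, see \cite[\S5]{KKMM}, a \emph{foliated Lefschetz fibration} is a foliation preserving map which is transverse to the foliation of the target, is a Lefschetz fibration on each leaf, and has a critical curve transverse to the leaves. The proof below adapts \cite[\S5]{KKMM}.

\begin{theorem}\label{fol}
The Lawson type foliation on $\mathcal L$ admits a genus-one foliated Lefschetz fibration over the Reeb foliation of $S^3$, and a leafwise symplectic structure.
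\end{theorem}

\begin{proof}
Let $D_\delta\subset\C$ be a small disk. After rounding corners, $\mathcal L$ is diffeomorphic to the boundary of the Milnor tube $\bigcup_{s\in D_\delta}W_s$. The torus bundles on the collars in \S\ref{last} exist for all $s\in D_\delta$, including $s=0$. For $|s|=\delta$, Theorem~\ref{triples} extends them to maps $\Pi_\theta$ on $W_s$. Together they define
\[
\Psi=(\Pi,f)\colon\mathcal L\to\partial(D^2\times D_\delta)=S^3 .
\]
Over a solid torus slightly larger than $\partial D^2\times D_\delta$, this is a torus bundle isomorphic to $L\times D^2\to S^1\times D^2$. Elsewhere it maps pages to pages by Lefschetz fibrations. Perform the turbulization inside that solid torus. The pullback of the Reeb foliation is then the Lawson type foliation, and $\Psi$ is a foliated Lefschetz fibration.

Let $\sigma$ be the pullback of $\re\Omega_0|_L$ to $L\times D^2$. It is closed and positive on the tori. Let $(\omega_\theta,\eta_\theta,\kappa_\theta)$ be the final triples in the proof of Theorem~\ref{triples}, pulled back by the Moser diffeomorphisms. Both $\sigma$ and $\kappa_\theta$ have period $1$ on $\gamma$. For a cusp, $\gamma$ spans $H_2(L;\R)$. For a simple elliptic singularity there is one more generator. On it $\Omega_0$ has period $\tau$, in the notation of Lemma~\ref{model}, so $\eta_\theta$ has nonzero period. In both cases there is a smooth function $c(\theta)$ such that $\kappa_\theta+c(\theta)\eta_\theta$ is cohomologous to $\sigma$ on the collar. This form still tames $J_\theta$.

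Interpolate between the two forms in a part of the collar not affected by the turbulization, by multiplying a primitive of their difference by a cutoff function constant on the tori. We obtain a leafwise closed form $\sigma'$ on $\mathcal L$ which is positive on the fibers of $\Psi$ and tames $J_\theta$ near the critical points.

Let $\upsilon$ be a positive leafwise area form of the Reeb foliation. On the leaves,
\[
(\sigma'+K\Psi^*\upsilon)^2=\sigma'^2+2K\,\sigma'\wedge\Psi^*\upsilon .
\]
The first term is positive near the critical points. The second is nonnegative everywhere and positive away from them. For large $K$ the sum is positive by compactness, as in the Thurston--Gompf construction \cite{GS}.
\end{proof}

\end{document}
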